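# The Cost of Inverting Exact Renormalization Group Flows by Statistical Inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berman and Klinger proposed that an Exact Renormalization Group (ERG) flow is undone by Bayesian updating on independent data. For Polchinski's flow this is known to be exact. We determine its accuracy for general Wegner–Morris flows with finitely many degrees of freedom. Suppose that the field space is compact and that the metric defined by the ERG kernel is not flat. Then the least error with which $n\ge2$ independent, identically distributed observations can replace the field at small flow time $t$ has exact order $\min(t\sqrt n,\sqrt t)$. The upper bound is attained by explicit models and holds in total variation, uniformly over all ultraviolet theories. The lower bound holds for every statistical model, with no regularity assumption. The correspondence between renormalization and inference is therefore universal to leading order, and curvature prevents it from being exact.

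## 1 Introduction

A renormalization group transformation trades a description of a physical system for a coarser one [1]. In the Exact Renormalization Group (ERG) the trade is made continuously, and the Boltzmann weight of the effective theory obeys a convection–diffusion equation on the space of fields [2–4]. The inverse of the diffusion matrix is a Riemannian metric on that space. Diffusion destroys information about the ultraviolet (UV) field, and one may ask what process would restore it.

Berman and Klinger [5] proposed that the answer is Bayesian inference. In their dictionary, running an ERG flow amounts to discarding independent observations. The flow time is the reciprocal of the number of observations, and the ERG metric is a Fisher metric. The dictionary rests on a formal large-sample expansion, and it was developed into a renormalization scheme for statistical models in [6].

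For Polchinski's flow the proposal is a theorem. That flow is Eldan's stochastic localization [7] run backwards [10], and stochastic localization is Bayesian updating in Gaussian noise [8, 9]. Recent work constructs non-Gaussian localization processes [11] and describes renormalization by filtrations and martingales [12]. These results do not say whether a *given* non-Gaussian flow comes from independent data. The issue arises for lattice sigma models and lattice gauge theories, where the diffusion takes place on a product of spheres or of compact groups [13].

This leads to the question of the present note: how closely can independent data imitate a given ERG flow? Let $\mathsf e(t,n)$ be the least error, over all statistical models, with which $n$ independent, identically distributed observations can replace the field at flow time $t$. We prove that on a compact, non-flat field space

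$$
c\,\min(t\sqrt n,\sqrt t)\;\le\;\mathsf e(t,n)\;\le\;C\,\min(t\sqrt n,\sqrt t)\qquad(n\ge2,\ t\le t_0).\tag{1}
$$

The upper bound makes the proposal of [5] a theorem for every such flow, with an error uniform in the UV theory. The lower bound shows that no choice of model improves the rate. The intuition is that curvature forces fluctuations of order one in the Hessian of the log-likelihood of each observation. These add up to $\sqrt n$, against a total Fisher information of $1/t$.

Several earlier ideas are close to ours. We measure the error using Le Cam's comparison of experiments [14]. Exact splitting of one observation into independent pieces is studied under the name of data thinning [15], and (1) is an approximate version of that problem for heat kernels. Mammen [16] studied optimal local Gaussian approximation, in deficiency distance, of one-dimensional exponential families. Fluctuations of the Hessian are the subject of statistical curvature [17]. Curvature and closed geodesics also obstruct positive definiteness of geodesic Gaussian kernels [18]. To our knowledge, neither bound in (1) has appeared before.

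In Section 2 we recast an ERG flow as a statistical experiment. In Section 3 we construct data that imitate it, and in Section 4 we show that no data do better. Section 5 assembles these results into the main theorem and a dictionary, and Section 6 discusses their scope. Two estimates are proved in the appendices.

## 2 ERG Flow as a Statistical Experiment

### 2.1 Wegner–Morris Channels

Let the field space $S$ be a connected smooth manifold without boundary, of dimension $d\ge1$. By an ERG flow we mean the Fokker–Planck equation of a non-exploding diffusion with generator

$$
L_t=\tfrac12\Delta_{g_t}+b_t .
$$

The metric $g_t$ and the vector field $b_t$ are smooth on $[0,1]\times S$. The inverse metric is the ERG kernel, and the drift encodes the seed action. We write $g=g_0$, and we denote its distance, volume element and curvature by $\rho$, $dy$ and $R$. Our sign convention makes $\langle R(v,w)w,v\rangle$ the sectional curvature of an orthonormal pair.

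Let $K_t(u,dy)$ be the law at time $t$ of the field started at $u$. A UV theory is a probability measure $\pi$ on $S$, and its renormalized version is $\pi K_t$. Inverting the flow means passing to $\pi_t(\cdot\mid y)$, the conditional law of the UV field given the renormalized field $y$.

The constants $c,C,t_0>0$ may depend on the flow and may change from line to line. They never depend on $t$, $n$, a statistical model or a UV theory. Starred constants are absolute. We always take $t\le t_0$.

### 2.2 Comparing Renormalization with Inference

An *experiment* is a family $\mathcal E=(P_u)_{u\in S}$ of probability measures on an arbitrary measurable space. We write $\mathcal E^n=(P_u^{\otimes n})_{u\in S}$. The flow defines the experiment $\mathcal K_t=(K_t(u,\cdot))_{u\in S}$, in which the UV field is the parameter and the UV theory is the prior.

Let $\|\cdot\|$ be the total variation ($L^1$) norm. We compare $\mathcal E=(P_u)$ with $\mathcal F=(Q_u)$ in two ways.

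- The *Le Cam distance* $\Delta$ is the infimum of the $\varepsilon$ for which there are Markov kernels $\Gamma,\Gamma'$ with $\|P_u\Gamma-Q_u\|\le\varepsilon$ and $\|Q_u\Gamma'-P_u\|\le\varepsilon$ for all $u$.
- The *posterior distance* is $\Delta_{\rm post}=\sup_\pi\inf\mathbb E\|\pi^{\mathcal E}-\pi^{\mathcal F}\|$. Here $\pi$ ranges over finitely supported priors, and the infimum is over couplings of the two random posteriors $\pi^{\mathcal E},\pi^{\mathcal F}$.

Throughout, $\mathsf d$ denotes either distance, and

$$
\mathsf e(t,n)=\inf_{\mathcal E}\ \mathsf d(\mathcal K_t,\mathcal E^n).
$$

The model $\mathcal E$ may depend on both $t$ and $n$. For Polchinski's flow, $K_t(u,\cdot)$ is normal, with mean affine in $u$ and covariance independent of $u$. It is the law of a sufficient average of $n$ normal draws, so $\mathsf e(t,n)=0$.

Both distances control certain functionals. Given finite measures $P_0,\dots,P_k$, put $\mu=\sum_jP_j$ and $q=(dP_j/d\mu)_j$. For a function $H$ on the simplex, define $I(H)=\int H(q)\,d\mu$.

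**Lemma 1.** *Let $\|H\|_{C^2}\le M$. If the $P_j$ are replaced by $P_j'$, then $I(H)$ and $I(|H|)$ change by at most $C_kM\sum_j\|P_j-P_j'\|$. If they are evaluated in two experiments at the same $k+1$ parameter values, they differ by at most $C_kM\,\mathsf d$. The constant $C_k$ depends only on $k$.*

*Proof.* We have $I(H)=\int F(p)$, where $p$ is the vector of densities with respect to any dominating measure and $F(p)=|p|_1H(p/|p|_1)$. If $H$ is Lipschitz, so is $F$. This gives the first claim.

For the uniform prior on the chosen points, counted with multiplicity, $q$ is the posterior and $\mu/(k+1)$ is the law of the data. This gives the claim for $\Delta_{\rm post}$.

If $H$ is convex, then so is $F$, and by Jensen's inequality $I(H)$ does not increase under a Markov kernel. Together with the first claim, this bounds the change in $I(H)$ by a multiple of $\Delta$ for convex Lipschitz $H$. Finally, for $M'$ a suitable multiple of $M$, the functions $M'|q|^2$, $\pm H+M'|q|^2$ and $|H|+M'|q|^2$ are all convex and Lipschitz. Subtracting proves the claim for $\Delta$. ∎

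### 2.3 Drift and Short Flow Times

A reparameterization of the renormalized field changes neither distance, and it can be used to remove the drift [3]. The following parametrix estimate is proved in Appendix A.

**Lemma 2.** *Let $B\subset S$ be compact. After a $t$-dependent diffeomorphism of the variable $y$, we have $\|K_t(u,\cdot)-k_t(u,y)\,dy\|\le Ct^{3/2}$ for all $u\in B$, where*

$$
k_t(u,y)=(2\pi t)^{-d/2}e^{-\rho(u,y)^2/2t}\Big(1+t\,\mathsf p_u\big(t^{-1/2}\exp_u^{-1}y\big)\Big)\mathbf 1\{\rho(u,y)<\rho_0\}.
$$

*Here $\rho_0>0$ is fixed, and $\mathsf p_u$ is a polynomial of degree at most two that depends smoothly on $u$.*

We make this reparameterization from now on. Write $u_v=\exp_o(\sqrt t\,v)$ with $|v|\le2$, and $y=\exp_o(\sqrt t\,z)$. The region $|z|>\log(1/t)$ has mass $O(t^2)$ under each $|k_t(u_v,\cdot)|$, and we discard it. In normal coordinates,

$$
\rho(\exp_o a,\exp_o b)^2=|a-b|^2-\tfrac13\langle R(a,b)b,a\rangle+O\big((|a|+|b|)^5\big).\tag{2}
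$$

On the remaining region it follows that

$$
\log\frac{k_t(u_v,y)}{k_t(o,y)}=\langle v,z\rangle-\frac{|v|^2}2+t\Big[\tfrac16\langle R(v,z)z,v\rangle+\mathsf p_o(z-v)-\mathsf p_o(z)\Big]+O\big(t^{3/2}(1+|z|)^C\big).\tag{3}
$$

Under $k_t(o,\cdot)$, the density of $z$ is standard normal up to a factor $1+O(t(1+|z|^2))$.

## 3 From Independent Data to an ERG Flow

In this section $S$ is compact. We use Nash's theorem [19]: a compact smooth Riemannian manifold, with or without boundary, has a smooth isometric embedding in a Euclidean space. We thus regard $(S,g)$ as a submanifold of a Euclidean space. We put $\sigma^2=nt$ and abbreviate $\rho=\rho(u,y)$.

### 3.1 Estimators as Renormalized Fields

Our aim is to find an estimator $\hat y$ that has nearly the law of the renormalized field and is nearly sufficient.

**Lemma 3.** *Let $X$ be the data or a sufficient statistic, and let $t\le\varepsilon\le1$. Suppose that a statistic $\hat y\in S$ is defined on an event $\Omega$, and that under each $u$ the law of $(\hat y,X)$ restricted to $\Omega$ is*

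$$
(2\pi t)^{-d/2}\,e^{-\Phi}\,J\,\mathbf 1\{\zeta\le c_1\}\;dy\;\Gamma_y(dx).
$$

*Here $c_1>0$ is fixed, and the Markov kernel $\Gamma_y$ and the function $\zeta(y,x)\ge0$ do not depend on $u$. Suppose that $\int\zeta\,d\Gamma_y\le C\varepsilon$ for all $y$, and that on $\{\zeta\le c_1\}$*

$$
\Phi\ge \frac{c\rho^2}t,\qquad\Big|\Phi-\frac{\rho^2}{2t}\Big|\le C(\zeta+\varepsilon)\Big(1+\frac{\rho^4}{t^2}\Big),\qquad|J-1|\le C(\zeta+\varepsilon).
$$

*Extend $\hat y$ by a constant off $\Omega$. Then the data are within distance $\mathsf d\le C\varepsilon$ of $\mathcal K_t$, and every prior $\pi$ satisfies*

$$
\|\mathrm{Law}(\hat y)-\pi K_t\|+\mathbb E\,\big\|\pi(\cdot\mid X)-\pi_t(\cdot\mid\hat y)\big\|\le C\varepsilon.\tag{4}
$$

*Proof.* Using $|e^{-a}-e^{-b}|\le|a-b|e^{-\min(a,b)}$, we get

$$
\big|e^{-\Phi}J\,\mathbf 1\{\zeta\le c_1\}-e^{-\rho^2/2t}\big|\le C(\zeta+\varepsilon)(1+\rho^4/t^2)\,e^{-c\rho^2/t}.
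$$

For $\zeta>c_1$ this holds because $\zeta/c_1>1$. Integrate and apply Lemma 2. This shows that $\Omega$ has probability $1-O(\varepsilon)$ and that

$$
\sup_u\big\|\mathrm{Law}_u(\hat y,X)-K_t(u,dy)\,\Gamma_y(dx)\big\|\le C\varepsilon.
$$

The two marginals give $\Delta\le C\varepsilon$, with the kernels $\hat y$ and $\Gamma_y$.

Now integrate against $\pi$. We obtain two joint laws of $(u,y,x)$ within $C\varepsilon$ of each other, and under the second the posterior is $\pi_t(\cdot\mid y)$. The mean distance between their conditional laws of $u$ is at most twice the distance between the joint laws, by the triangle inequality. This gives (4). A maximal coupling of $\hat y$ with the renormalized field then gives $\Delta_{\rm post}\le C\varepsilon$. ∎

### 3.2 Normal Data

Let each observation be drawn from $\mathcal N(u,\sigma^2\mathbb I)$ in the ambient space. The sample mean $X\sim\mathcal N(u,t\mathbb I)$ is sufficient. In a tubular neighbourhood of small radius $c_1$, write $X=\hat y+\nu$ with $\nu$ normal to $S$ at $\hat y$.

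Let $\Gamma_y$ be the law of $y+\nu$, where $\nu$ is a centred normal vector of covariance $t\mathbb I$ in the normal space at $y$. The law of $(\hat y,X)$ then has the form in Lemma 3, with

$$
\zeta=|\nu|,\qquad\Phi=\frac{|y-u|^2+2\langle\nu,y-u\rangle}{2t},\qquad J=1+O(|\nu|).
$$

Here $J$ is the Jacobian of the tubular coordinates. By compactness,

$$
|y-u|\ge c\rho,\qquad |y-u|^2=\rho^2+O(\rho^4),\qquad|\langle\nu,y-u\rangle|\le C|\nu|\rho^2.
$$

Lemma 3 therefore applies with $\varepsilon=\sqrt t$, and

$$
\mathsf e(t,n)\le C\sqrt t\qquad\text{for all }n.\tag{5}
$$

### 3.3 Localized Data

Now let $n\ge2$ and $\sigma\le\sigma_1$, where $\sigma_1$ is a small constant. We improve on (5) by using observations that lie on $S$. An error in their Fisher metric would not average out over the sample, so we first make that metric exact.

**The model.** For $0<\alpha\le1$ and $\beta=\alpha^{-2}$, let $Y\in S$ have density $e^{-\beta|u-Y|^2/2}/Z(u)$. Put

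$$
a_\alpha(u)=\log\big(\beta^{d/2}Z(u)\big),\qquad m_\alpha(u)=\beta(\mathbb E_uY-u).
$$

Both functions extend smoothly to $S\times[0,1]$. To see this, write $S$ near $u$ as a graph $u+w+h_u(w)$ over $T_uS$, with $h_u(w)=O(|w|^2)$, and substitute $w=\alpha x$. After a smooth cutoff, the exponent in the defining integrals is

$$
-\tfrac12|x|^2-\tfrac12\big|\alpha^{-1}h_u(\alpha x)\big|^2.\tag{6}
$$

By dominated convergence, the integrals over $x$ are smooth in $(u,\alpha)$. They are even in $\alpha$, by the substitution $x\mapsto-x$. The part removed by the cutoff vanishes to all orders at $\alpha=0$. Finally, $\mathbb E_uY-u$ vanishes at $\alpha=0$, so by evenness it is divisible by $\alpha^2$.

The relative entropy of the law of $Y$ under $y$ with respect to its law under $u$ is

$$
\tfrac\beta2|u-y|^2+\mathcal R_\alpha(y,u),\qquad\mathcal R_\alpha(y,u)=a_\alpha(u)-a_\alpha(y)-\langle u-y,m_\alpha(y)\rangle.
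$$

The smooth function $\mathcal R_\alpha$ vanishes on the diagonal together with its first derivatives. Let $B_\alpha$ be its Hessian in $u$ there. The Fisher metric of $Y$ is then $\beta g+B_\alpha$.

Choose a constant $A$ with $Ag-B_\alpha\ge g$ for all $\alpha\in[0,1]$. Apply Nash's theorem to $S\times[0,1]$ with the metric $(Ag-B_\alpha)+d\alpha^2$. This gives Euclidean embeddings $G=G_\alpha$ of $S$ that induce $Ag-B_\alpha$, with all derivatives bounded uniformly in $\alpha$.

Set $\beta=\sigma^{-2}-A$. One observation is the pair $(Y,Y')$, where $Y'\sim\mathcal N(G(u),\mathbb I)$ is independent of $Y$. Its Fisher metric is exactly $g/\sigma^2$. For small $\sigma_1$, its relative entropy satisfies

$$
D_{KL}(y\,\|\,u)=\frac{\rho^2}{2\sigma^2}+O\Big(\rho^3+\frac{\rho^4}{\sigma^2}\Big),\qquad D_{KL}(y\,\|\,u)\ge\frac{c\rho^2}{\sigma^2}.\tag{7}
$$

**The estimator.** The model is a curved exponential family with natural parameter $\Theta(u)=(u,G(u))$ and statistic $T=(\beta Y,Y')$. Let $\ell$ be the log-likelihood of the sample $X$, and let $\bar T$ be the sample mean of $T$. Put $\xi=\bar T-\mathbb E_yT$ and $\zeta=\sigma^2|\xi|$. Then

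$$
\Phi:=\ell(y)-\ell(u)=nD_{KL}(y\,\|\,u)-n\langle\Theta(u)-\Theta(y),\xi\rangle.
$$

The point $y$ is critical for $\ell$ exactly when $d\Theta_y^*\xi=0$. In that case the last term is $O(\zeta\rho^2/t)$, and

$$
\nabla^2\ell(y)=-t^{-1}\big(g+O(\zeta)\big).\tag{8}
$$

Fix a small $c_1$. At a critical point with $\zeta\le c_1$, (7) gives $\Phi\ge c\rho^2/t$. Such a point is the unique maximizer of $\ell$, so each sample has at most one. We call it $\hat y$, and we let $\Omega$ be the event that it exists.

Set $\varepsilon=t\sqrt n=\sigma^2/\sqrt n$. Since $nt^{3/2}=\sigma\varepsilon$ and $t\le\varepsilon$, (7) also gives the bound on $|\Phi-\rho^2/2t|$ required in Lemma 3.

**Its law.** We follow the conditioning method of Barndorff-Nielsen and Skovgaard [20]. Write

$$
W(y)=\sqrt t\,\nabla\ell(y)=n^{-1/2}\sum_{i=1}^ns_i,\qquad s_i=\sigma\,d\Theta_y^*(T_i-\mathbb E_yT).
$$

Under $y$, the $s_i$ are independent and centred, with identity covariance. Let $\varrho_k$ be the continuous density of $k^{-1/2}(s_1+\dots+s_k)$. Appendix B shows that, uniformly in $y$ and $\sigma\le\sigma_1$,

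$$
\sup\varrho_k\le C\quad(k\ge1),\qquad\varrho_k(0)=(2\pi)^{-d/2}+O(\sigma^2/\sqrt k)\quad(k\ge2).\tag{9}
$$

For fixed $Y_1,\dots,Y_n$, the vector $W(y)$ is a surjective affine function of each $Y_i'$. Hence the measure $\delta(W(y))\,P_y^{\otimes n}(dx)$ is well defined, and it can be computed by integrating out any one $Y_i'$. We write it as $\varrho_n(0)\Gamma_y(dx)$, where $\Gamma_y$ is a probability measure.

Apply the area formula to the projection of the manifold $\{(y,Y'_1,\dots,Y'_n):W(y)=0\}$ onto the variables $Y_i'$. It shows that, under $u$, the law of $(\hat y,X)$ on $\Omega$ is

$$
e^{-\Phi}\,|\det\nabla W(y)|\,\varrho_n(0)\,\mathbf 1\{\zeta\le c_1\}\;dy\;\Gamma_y(dx).
$$

By (8) and (9), this has the form in Lemma 3 with $J=1+O(\zeta+\varepsilon)$.

It remains to bound the mean of $\zeta$. Let $\Pi_y$ and $\Pi_y^\perp$ be the tangential and normal projections at $y$, and put

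$$
\nu_i=\big(\beta\,\Pi_y^\perp(Y_i-\mathbb E_yY),\;Y_i'-G(y)\big).
$$

Under $y$ these vectors are independent and centred. They have bounded variance, because $|\Pi_y^\perp(Y-y)|\le C|Y-y|^2$ and $\mathbb E_y|Y-y|^4\le C\sigma^4$.

The equation $d\Theta_y^*\xi=0$ expresses the tangential part of the first component of $\xi$ as a bounded linear function of the second component. Thus $|\xi|\le Cn^{-1}|\sum_i\nu_i|$ under $\Gamma_y$.

Split the indices into two halves. For either half $\mathcal I$, put $k=n-|\mathcal I|\ge n/3$. Integrating out the other half gives

$$
\int\Big|\sum_{i\in\mathcal I}\nu_i\Big|\,d\Gamma_y\le\frac{(n/k)^{d/2}\sup\varrho_k}{\varrho_n(0)}\;\mathbb E_y\Big|\sum_{i\in\mathcal I}\nu_i\Big|\le C\sqrt n.
$$

Therefore $\int\zeta\,d\Gamma_y\le C\varepsilon$, and Lemma 3 yields

$$
\mathsf e(t,n)\le Ct\sqrt n\qquad\text{for }nt\le\sigma_1^2.\tag{10}
$$

## 4 From an ERG Flow to Independent Data

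We now let $\mathcal E$ be an arbitrary model. The space $S$ need not be compact, but all points considered lie in a fixed compact set. We show that if $\mathcal E^n$ imitates the flow, then some log-likelihood must be almost a parabola along many geodesics at once. Curvature limits how well this can be done.

### 4.1 The Likelihood Along a Geodesic

A *short triple* consists of three points $\gamma(s_-),\gamma(s_0),\gamma(s_+)$ on a unit-speed geodesic, with $s_-\le s_0\le s_+$ and $0<s_+-s_-\le2\sqrt t$. Write $s_0=(1-\lambda)s_-+\lambda s_+$.

Consider a block of $m$ observations, where $1\le m\le n$. In this section we put $N=n/m$ and $\sigma^2=Nt$. Let $p_-,p_0,p_+$ be the densities of the block at the three points, and define

$$
D=(1-\lambda)\log p_-+\lambda\log p_+-\log p_0+\frac{(s_+-s_0)(s_0-s_-)}{2\sigma^2}.
$$

We set $D=\infty$ if one of the densities vanishes. This quantity is additive over the observations in the block.

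**Lemma 4.** *Put $\epsilon=\mathsf d(\mathcal K_t,\mathcal E^n)+Ct$, with $C$ sufficiently large. There are absolute constants $\epsilon_*,A_*$ such that, if $\epsilon\le\epsilon_*$, every block and every short triple satisfy*

$$
\|\sqrt{p_\pm}-\sqrt{p_0}\|_{L^2}\le\frac4{\sqrt N},\qquad\mathbb E_0\min\Big(1,\frac{|D|}{A_*\epsilon}\Big)\le\frac4{\sqrt N}.\tag{11}
$$

*Proof.* First take $m=n$. Let $\chi\in[0,1]$ be a fixed smooth function of the two log-ratios $\log(p_\pm/p_0)$. We choose it equal to $1$ when both have modulus at most $11$, and equal to $0$ when either has modulus at least $12$. The functions $q_0\chi$ and $q_0\chi D$ on the simplex have $C^2$ norms bounded by an absolute constant. Moreover, $I(q_0\chi)=\mathbb E_0\chi$ and $I(|q_0\chi D|)=\mathbb E_0[\chi|D|]$.

For the kernel $k_t$, apply (3) with $o=\gamma(s_0)$. The first two terms of (3) contribute nothing to $D$, so $\mathbb E_0[\chi|D|]\le Ct$. Also $\mathbb E_0\chi\ge0.999$ for small $t$, since a standard normal variable lies in $[-4,4]$ with probability greater than $0.9999$.

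Lemmas 1 and 2 transfer these bounds to $\mathcal E^n$. For small $\epsilon_*$ we obtain

$$
\mathbb E_0\chi\ge0.99,\qquad\mathbb E_0[\chi|D|]\le C_*\epsilon.
$$

The first bound gives $\int\sqrt{p_0p_\pm}\ge0.99\,e^{-6}\ge e^{-7}$. This integral is multiplicative over observations, so for a general block it is at least $e^{-7/N}$. Hence $\|\sqrt{p_\pm}-\sqrt{p_0}\|_{L^2}^2\le14/N$.

With $\delta=100C_*\epsilon$, the two bounds also give $\mathbb P_0(|D|>\delta)\le0.02$ for the full sample. We pass to a block by a standard argument for concentration functions [21]. Let $\phi_m(\theta)=\mathbb E_0[e^{i\theta D};\,D\ne\infty]$ for a block of size $m$, so that $\phi_m=\phi_1^m$.

For $|\theta|\le1/(4\delta)$ we have $|\phi_n(\theta)-1|\le0.29$, so the principal logarithm satisfies $|\log\phi_n|\le1$. Since $\phi_1$ is continuous and $\phi_1(0)>0$,

$$
\phi_m=\exp\big(N^{-1}\log\phi_n\big),\qquad|1-\phi_m|\le2/N.
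$$

Average the real part of $1-\phi_m$ over this interval, and use $1-\frac{\sin x}x\ge\frac17\min(1,x^2)$. The result is

$$
\mathbb E_0\min\big(1,D^2/(4\delta)^2\big)\le14/N.
$$

The Cauchy–Schwarz inequality completes the proof, with $A_*=400C_*$. ∎

### 4.2 Webs of Geodesics

A *web of size $r$* is a collection of at most $13$ unit-speed geodesic segments, each of length at most $4r$. Each segment has at most $7$ marked points, including its endpoints. We require that any two segments be joined by a chain of segments in which neighbours share a marked point.

A function $f$ on the marked points is *parabolic with error $\omega$* if, on every segment $\gamma$, the values $f(\gamma(s))+s^2/2$ lie within $\omega$ of an affine function of $s$. Suppose that $x,x'$ are marked points bounding an arc of length $l$ in one segment, and that its midpoint $\bar x$ is also marked. Then

$$
\Big|f(\bar x)-\frac{f(x)+f(x')}2-\frac{l^2}8\Big|\le2\omega.\tag{12}
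$$

**Lemma 5.** *Let $\eta=10^{-4}$, and suppose that $\epsilon\le\epsilon_*$ and $\sqrt t\le r\le\eta\sigma$. On every web of size $r$ there is a function $f$ with $|f|\le2\sigma^2$ that is parabolic with error*

$$
\omega=A_*\sigma^2\sqrt N\,\epsilon.
$$

*Proof.* Divide each segment into $k\le5r/\sqrt t$ equal steps of length at most $\sqrt t$. Consider all triples of consecutive grid points. Consider also each marked point together with the two ends of a step containing it. These are short triples, and there are at most $143\,r/\sqrt t\le143\,\eta\sqrt N$ of them. They connect all the grid points and marked points.

Fix one of these points, $o$, and define

$$
V=\sum_{\rm triples}\ \sum_\pm\big|\sqrt{p_\pm}-\sqrt{p_0}\big|.
$$

Then $|\sqrt{p_u}-\sqrt{p_o}|\le V$ at every grid or marked point $u$. By (11), $\|V\|_{L^2}\le1144\,\eta$.

The event $\Omega=\{p_o>0,\ V\le\sqrt{p_o}/2\}$ satisfies $\mathbb P_o(\Omega^c)\le4\|V\|_{L^2}^2<\frac12$. On $\Omega$, all the ratios $p_u/p_o$ lie in $[\frac14,\frac94]$. Changing measure separately in each triple and using (11), we get

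$$
\mathbb E_o\Big[\mathbf 1_\Omega\sum_{\rm triples}\min\Big(1,\frac{|D|}{A_*\epsilon}\Big)\Big]\le16\cdot143\,\eta<\tfrac12.
$$

So there is an outcome $x\in\Omega$ at which the sum is less than $1$. No term is truncated at this outcome, and hence $\sum|D(x)|<A_*\epsilon$.

Put $f(u)=\sigma^2\log(p_u(x)/p_o(x))$, so that $|f|\le2\sigma^2$. On a segment, let $\psi(s)=f(\gamma(s))+s^2/2$. Each triple on that segment satisfies

$$
(1-\lambda)\psi(s_-)+\lambda\psi(s_+)-\psi(s_0)=\sigma^2D(x).
$$

The Dirichlet Green function of the second difference on $k$ steps is at most $k/4$. Hence $\psi$ differs from its chord by at most $\frac k2\sigma^2A_*\epsilon$ at the grid points, and by at most $(\frac k2+1)\sigma^2A_*\epsilon$ at the marked points. Since $\frac k2+1\le\sqrt N$, the lemma follows. ∎

### 4.3 Curvature as an Obstruction

Suppose that $g$ has a sectional curvature $\kappa_0\ne0$ at a point $o$. Diagonalizing a Jacobi operator gives orthonormal vectors $e_1,e_2\in T_oS$ with

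$$
R(e_1,e_2)e_2=\kappa e_1,\qquad|\kappa|\ge|\kappa_0|.
$$

**Lemma 6.** *For every small $r$ there is a web of size $r$ near $o$ with the following property. If $f$ is parabolic on it with error $\omega$, and $|f|\le Mr^2$, then*

$$
|\kappa|r^4\le C_*\omega+C(1+M)r^5.
$$

*Proof.* Work in normal coordinates at $o$. For $a\in\{r,-r\}$, let $B^\pm=ae_1\pm re_2$. For $\lambda\in\{\frac12,1\}$, consider the geodesic chord from $\lambda B^-$ to $\lambda B^+$. By (2), its squared length is

$$
4\lambda^2r^2-\tfrac43\lambda^4\kappa r^4+O(r^5).
$$

The geodesic equation is $\ddot x=-\frac23R(x,\dot x)\dot x+O(|x|^2|\dot x|^2)$. If the chord is parameterized by $[-1,1]$, its acceleration is $-\frac23\lambda^3\kappa ar^2e_1+O(r^4)$. Its midpoint therefore lies within $O(r^4)$ of $x_\lambda e_1$, where

$$
x_\lambda=\lambda a+\tfrac13\lambda^3\kappa ar^2.
$$

Taking both signs of $a$, we build the web from thirteen segments:

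- the axis $\{se_1:|s|\le2r\}$, with $o$ and the four points $x_\lambda e_1$ marked;
- the four rays from $o$ to $B^\pm$, with their midpoints marked;
- the four chords, with their midpoints marked;
- four segments of length $r$, each starting at a point $x_\lambda e_1$ and passing through the nearby chord midpoint, which is marked.

Write $\approx$ for equality up to $C_*\omega+C(1+M)r^5$. On each of the last four segments, the approximating affine function has slope at most $(2M+1)r+2\omega/r$. So $f$ at a chord midpoint is $\approx f(x_\lambda e_1)$.

Subtract a constant so that $f(o)=0$, and put $\bar f=\frac12(f(B^+)+f(B^-))$. On the rays, (12) gives $f(B^\pm/2)\approx\frac12f(B^\pm)+r^2/4$. On the two chords it then gives

$$
f(x_1e_1)\approx\bar f+\frac{r^2}2-\frac{\kappa r^4}6,\qquad f(x_{1/2}e_1)\approx\frac{\bar f}2+\frac{3r^2}8-\frac{\kappa r^4}{96}.
$$

Eliminating $\bar f$, we find for both signs of $a$ that

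$$
2f(x_{1/2}e_1)-f(x_1e_1)\approx\frac{r^2}4+\frac7{48}\kappa r^4.\tag{13}
$$

On the axis, (12) gives $f(x_\lambda e_1)+f(-x_\lambda e_1)\approx-x_\lambda^2$. Since $x_\lambda$ is odd in $a$, the average of the left side of (13) over the two signs is

$$
\approx\tfrac12x_1^2-x_{1/2}^2\approx\frac{r^2}4+\frac7{24}\kappa r^4.
$$

Comparing with (13) gives $\frac7{48}\kappa r^4\approx0$, as claimed. ∎

We now combine the lemmas. Fix a small constant $\sigma_0$ and take $m=\lceil nt/\sigma_0^2\rceil$. Then $\sigma\le\sigma_0$ and $N\ge\min(n,\sigma_0^2/2t)$.

Suppose that $N\ge\eta^{-2}$ and $\epsilon\le\epsilon_*$. Apply Lemmas 5 and 6 with $r=\eta\sigma$ and $M=2\eta^{-2}$. For small $\sigma_0$ the term $C(1+M)r^5$ is at most $|\kappa|r^4/2$. Therefore

$$
|\kappa|\,\eta^4\sigma^4\le C_*\sigma^2\sqrt N\,\epsilon,\qquad\text{so that}\qquad\epsilon\ge c_*|\kappa|\,t\sqrt N.
$$

This proves

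$$
\mathsf d(\mathcal K_t,\mathcal E^n)\ \ge\ c_*|\kappa_0|\;t\,\sqrt{\min(n,\sigma_0^2/2t)}\;-\;Ct.\tag{14}
$$

The two excluded cases cause no difficulty. If $N<\eta^{-2}$, the right side of (14) is negative after enlarging $C$. If $\epsilon>\epsilon_*$, then (14) holds for small $t$ because $t\sqrt N\le\sigma_0\sqrt t$.

### 4.4 Closed Geodesics

There is also a global obstruction. Let $\gamma$ be a closed geodesic of length $L$, and suppose that $nt\ge L^2/\eta^2$. Take $m=\lfloor\eta^2nt/L^2\rfloor$, so that $L\le\eta\sigma\le\sqrt2L$.

The single segment $\gamma([0,3L/2])$, marked at $s=0,L/2,L,3L/2$, is a web of size $r=L$. Apply (12) at $s=L/2$ and at $s=L$, and add. By periodicity the values of $f$ cancel, leaving $L^2/4\le4\omega$. Lemma 5 gives $\omega=A_*\sigma^3\epsilon/\sqrt t$, and hence

$$
\mathsf d(\mathcal K_t,\mathcal E^n)\ge c_*\frac{\sqrt t}L-Ct.\tag{15}
$$

As before, this is automatic for small $t$ when $\epsilon>\epsilon_*$.

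### 4.5 A Bounded Number of Observations

The bound (14) is informative only for large $n$. Small $n$ needs a separate argument.

**Lemma 7.** *If $g$ is not flat, then $\liminf_{t\to0}\mathsf e(t,n)/t>0$ for each fixed $n\ge2$.*

*Proof.* Suppose instead that there are models with $\mathsf d(\mathcal K_t,\mathcal E_t^n)=o(t)$ along a sequence $t\to0$. Complete the vectors $e_1,e_2$ of Section 4.3 to an orthonormal basis. For $v\in\{e_1,\dots,e_d,-e_2\}$, let $\Lambda_v$ be the log-likelihood ratio of $u_v$ to $o$. Put

$$
Z=(\Lambda_{e_j}+\tfrac12)_{j=1}^d,\qquad D=\tfrac12(\Lambda_{e_2}+\Lambda_{-e_2}+1).
$$

For the kernel $k_t$, (3) gives

$$
Z=z+O\big(t(1+|z|)^C\big),\qquad D=tQ(Z)+O\big(t^{3/2}(1+|z|)^C\big).
$$

Here $Q(z)=\frac16\langle R(e_2,z)z,e_2\rangle+\text{const}$, because the second difference of $\mathsf p_o$ is constant.

Let $\chi$ be any smooth, compactly supported function of the vector $\Lambda$. Apply Lemmas 1 and 2 to $q_0\chi$ and to $q_0\chi\,(D-tQ(Z))$. The first choice shows that, for the data drawn under $o$, the vector $\Lambda$ is finite with probability tending to one and converges in law. In particular $Z\Rightarrow\mathcal N(0,\mathbb I)$. The second choice gives $\mathbb E_o|\chi\,(D-tQ(Z))|=o(t)$. Together they imply

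$$
D/t-Q(Z)\to0\quad\text{in probability}.\tag{16}
$$

Both $D$ and $Z=Z_1+\dots+Z_n$ are sums of independent, identically distributed contributions from the observations. Write (16) for the original sample, and for the three samples in which the first observation, the second, or both are replaced by independent copies. In the alternating sum of these four statements, $D$ cancels. What remains is

$$
\big\langle R(e_2,Z_1-Z_1')(Z_2-Z_2'),\,e_2\big\rangle\to0\quad\text{in probability}.
$$

The characteristic function of $Z_i-Z_i'$ is the modulus of that of $Z$ raised to the power $2/n$. So the two differences converge in law to independent $\mathcal N(0,2\mathbb I/n)$ vectors. The displayed bilinear form is not zero, since it takes the value $\kappa$ on $(e_1,e_1)$. Its limiting law is therefore not concentrated at zero, which is a contradiction. ∎

## 5 The ERG Flow/Inference Correspondence

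### 5.1 The Sharp Form of the Correspondence

We can now state the result of the preceding sections.

**Theorem.** *Consider an ERG flow as in Section 2.1, and measure the error by either $\Delta$ or $\Delta_{\rm post}$. There are constants $c,C,t_0>0$ such that the following hold for $t\le t_0$.*

**(a)** *If $S$ is compact, then $\mathsf e(t,n)\le C\min(t\sqrt n,\sqrt t)$ for all $n\ge2$. The bound is attained by a model that depends on $n$ and $t$ only through $nt$, and whose $n$ observations have Fisher metric $g/t$. For this model, (4) holds for every UV theory with $\varepsilon=\min(t\sqrt n,\sqrt t)$.*

**(b)** *If $g$ is not flat, then $\mathsf e(t,n)\ge c\min(t\sqrt n,\sqrt t)$ for all $n\ge2$, whether or not $S$ is compact. Moreover, (14) holds with an absolute constant in front of the sectional curvature.*

**(c)** *If $S$ is compact, flat or not, then $c\sqrt t\le\mathsf e(t,n)\le C\sqrt t$ whenever $nt\ge C$.*

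*Proof.* For (a), use (10) when $nt\le\sigma_1^2$ and (5) otherwise.

For (b), the first term in (14) is at least twice the second once $n\ge n_0$ and $t$ is small, for some fixed $n_0$. Lemma 7 covers the finitely many values $2\le n<n_0$.

For (c), every compact Riemannian manifold without boundary has a nonconstant closed geodesic, by the Lyusternik–Fet theorem [22]. Combine (15) with (5). ∎

Parts (a) and (b) give (1). The restriction $n\ge2$ is necessary, since $\mathsf e(t,1)=0$ by taking $\mathcal E=\mathcal K_t$.

Part (a) includes the scaling proposed in [5]. Take $t=1/n$ and the fixed normal model of Section 3.2. A single stream of data then serves all small flow times. As observations are discarded, the law of the estimator follows the ERG flow. As they are restored, the posterior follows its inverse. Both statements hold with error $O(n^{-1/2})$ for every UV theory, however singular. For a curved ERG kernel, part (b) says that no model, and no other relation between $t$ and $n$ with $nt$ bounded below, gives an error of smaller order than $\sqrt t$.

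### 5.2 A Dictionary

Table 1 lists the identifications used in part (a). Table 2 records their cost.

| ERG flow | Inference |
|---|---|
| UV field and UV theory | Parameter and prior |
| Renormalized field | Maximum likelihood estimate |
| Inverse channel $\pi_t(\cdot\mid y)$ | Posterior |
| Rescaled metric $g/t$ | Fisher metric of the sample |
| Drift | Relabelling of the estimate |

*Table 1. Dictionary between an ERG flow and inference from independent data.*

| Field space | Number of observations | Order of $\mathsf e(t,n)$ |
|---|---|---|
| Linear, Polchinski flow (known) | any | $0$ |
| Compact, non-flat | $2\le n\le1/t$ | $t\sqrt n$ |
| Compact, non-flat | $n\ge1/t$ | $\sqrt t$ |
| Compact, flat | $n\ge C/t$ | $\sqrt t$ |

*Table 2. The least error with which independent data replace the renormalized field.*

## 6 Discussion

We have shown that every ERG flow on a compact field space is inverted, at small flow times, by inference from independent data. When the ERG kernel is curved, we have found the exact order of the error. This covers lattice $O(k)$ models with $k\ge3$ and non-abelian lattice gauge theories, with their usual product metrics, at any fixed lattice size. For these flows the correspondence cannot be exact, even with only two observations. The exact Gaussian correspondence of [8–10] therefore has no extension to a curved kernel.

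There is no conflict with the fact that a diffusion can be reversed in time [23]. The reversed diffusion restores the lost information exactly, but its increments are in general dependent given the UV field. Our theorem measures the cost of requiring independent, identically distributed data.

Some questions remain open. Our constants depend on the field space, so we make no claim about the continuum limit or about large flow times. We have not determined the sharp constant in (1), or the order of the error on flat compact spaces when $nt$ is small. It would also be interesting to know how far the error falls if the model may be redesigned a bounded number of times in response to earlier data.

## Appendix A The Kernel at Short Times

We prove Lemma 2. Choose a smooth, compactly supported, time-dependent vector field that equals $b_t$ on a neighbourhood of $B$, and let $\Psi_t$ be its flow. Apply $\Psi_t^{-1}$ to the diffusion. For small times $s$, on a smaller neighbourhood of $B$, the new generator is

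$$
\tilde L_s=\tfrac12\Delta_{\Psi_s^*g_s}=\tfrac12\Delta_g+sM_s,
$$

where $M_s$ is a second-order operator with smooth coefficients.

Use normal coordinates $w$ at $u$. Put $z=w/\sqrt s$, and let $\varphi_s(w)$ be the Euclidean heat kernel. The volume density is $1-\frac16\mathrm{Ric}(w,w)+O(|w|^3)$. With adjoints taken with respect to $dy$, it follows that

$$
(\partial_s-\tilde L_s^*)\varphi_s=\varphi_s\Big[a^0+a^{ij}(z_iz_j-\delta_{ij})+O\big(\sqrt s\,(1+|z|)^C\big)\Big].
$$

The coefficients $a^0,a^{ij}$ are smooth in $u$. Define

$$
\mathsf p_u(z)=-a^0-\tfrac12a^{ij}(z_iz_j-\delta_{ij}).
$$

Since $\varphi_s\,(z_iz_j-\delta_{ij})=s\,\partial_i\partial_j\varphi_s$, the Euclidean heat operator maps $s\varphi_s\mathsf p_u(z)$ to $-\varphi_s[a^0+a^{ij}(z_iz_j-\delta_{ij})]$. Replacing the Euclidean operator by $\partial_s-\tilde L^*_s$ adds only $O(s(1+|z|)^C)\varphi_s$.

Let $\tilde k_s$ be $\varphi_s(1+s\mathsf p_u)$ multiplied by a fixed smooth cutoff around $u$. The cutoff contributes exponentially small terms, so

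$$
\|(\partial_s-\tilde L_s^*)\tilde k_s\|_{L^1}\le C\sqrt s.
$$

For $F\in C_c^\infty(S)$, let $F_s(y)$ be the expectation of $F$ at time $t$ for the transformed diffusion started at $y$ at time $s$. This function solves the backward equation, and $|F_s|\le\sup|F|$. Therefore

$$
\Big|\frac d{ds}\int\tilde k_sF_s\,dy\Big|\le C\sqrt s\,\sup|F|.
$$

We have $\tilde k_s\,dy\to\delta_u$ as $s\to0$. Integrating over $0<s<t$ and taking the supremum over $|F|\le1$ proves the lemma, since $\tilde k_t$ and $k_t$ differ by an exponentially small amount in $L^1$. ∎

## Appendix B A Local Limit Estimate

We prove (9). Let $\varphi$ be the standard normal density on $T_yS$, and put $U=\sqrt\beta\,\Pi_y(Y-y)$.

On the graph patch around $y$, (6) shows that $U$ has a bounded density of the form $\varphi(x)\big(1+O(\sigma^2(1+|x|^4))\big)$. The rest of $S$ has probability $O(e^{-c/\sigma^2})$, and $|U|\le C/\sigma$ there. In particular $\mathbb EU=O(\sigma^2)$. The normalized score is

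$$
s_1=\sqrt{1-A\sigma^2}\,(U-\mathbb EU)+U',
$$

where $U'$ is an independent centred normal vector with covariance between $\sigma^2\mathbb I$ and $C\sigma^2\mathbb I$. It follows that

$$
\sup\varrho_1\le C,\qquad\int(1+|x|^3)\,|\varrho_1-\varphi|\,dx\le C\sigma^2.\tag{17}
$$

For the first bound, note that the part outside the patch contributes $O(\sigma^{-d}e^{-c/\sigma^2})$ after convolution with $U'$. For the second, replace $U$ by a standard normal vector. This costs $O(\sigma^2)$ in the weighted norm, and it leaves a normal law with mean $O(\sigma^2)$ and covariance $\mathbb I+O(\sigma^2)$.

The case $k=2$ of (9) follows from (17), since $\varrho_2$ is bounded and $\varrho_2(0)=2^{d/2}\int\varrho_1(x)\varrho_1(-x)\,dx$.

For $k\ge3$, recall that $\varrho_1$ and $\varphi$ have exactly the same mean and covariance. By (17), their Fourier transforms satisfy

$$
|\hat\varrho_1(\theta)-\hat\varphi(\theta)|\le C\sigma^2\min(1,|\theta|^3).
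$$

Let $h=\max(|\hat\varrho_1|,\hat\varphi)$. For small $\sigma_1$ we have $h(\theta)\le\exp(-\frac14\min(1,|\theta|^2))$. Plancherel's theorem and (17) give $\int h^2\le C$. By Fourier inversion,

$$
\sup|\varrho_k-\varphi|\le C\sigma^2k^{1+d/2}\int\min(1,|\theta|^3)\,h^{k-1}d\theta\le C\sigma^2k^{1+d/2}\Big(k^{-(d+3)/2}+e^{-(k-3)/4}\Big)\le\frac{C\sigma^2}{\sqrt k}.
$$

This proves (9). ∎
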